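\documentclass[11pt]{article}

\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\Norm}{\operatorname N}
\newcommand{\disc}{\operatorname{disc}}
\newcommand{\Reg}{\operatorname{Reg}}
\newcommand{\eps}{\varepsilon}

\title{Conjugate Units, Degree Lattices, and Ennola's Conjecture\\
for Cubic Fields with Exceptional Units}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
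We determine the unit groups of the totally real cubic fields defined by
\[
 \eps^3+(\ell-1)\eps^2-\ell\eps-1=0,\qquad \ell\ge3.
\]
For every $\ell$, the units $\eps$ and $\eps-1$ form a fundamental pair
for the maximal order. This proves a conjecture of Ennola. A prime
divisor of the unit index would produce a unit of the normal closure
which is too close to $1$ for its height. For primes at least $37$ this
unit comes from Minkowski's theorem; the smaller primes are treated
explicitly. It follows that these fields are pairwise nonisomorphic, and
that a non-Galois totally real cubic field has either no exceptional
units or exactly six.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}\label{sec:introduction}

A unit $\lambda$ of a number field is \emph{exceptional} if $1-\lambda$
is also a unit. For an integer $\ell\ge3$, put
\[
 f_\ell(X)=X^3+(\ell-1)X^2-\ell X-1=X(X-1)(X+\ell)-1,
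\]
and let $K_\ell=\Q(\eps)$, where $f_\ell(\eps)=0$. Then $K_\ell$ is a
non-Galois totally real cubic field, and $\eps$ is exceptional. Write
$\mathcal O_\ell$ for its maximal order and set
\[
 j_\ell=\bigl[\mathcal O_\ell^\times:\langle-1,\eps,\eps-1\rangle\bigr].
\]
Every non-Galois totally real cubic field with an exceptional unit is
one of the $K_\ell$; this classification goes back to Nagell
\cite{Nagell}.

Thomas \cite{Thomas} proved that $\eps,\eps-1$ is a fundamental pair for
the order $\Z[\eps]$. Ennola \cite{Ennola91} conjectured that it remains
fundamental in the maximal order, that is, $j_\ell=1$ for all $\ell\ge3$.
He verified this for $\ell\le500$ and showed that $j_\ell$ is prime to
$30$. Later he proved the conjecture when
$[\mathcal O_\ell:\Z[\eps]]\le\ell/3$ \cite{Ennola04}. The difficulty is
that $\disc f_\ell$ might have a very large square factor. Lower bounds
for the regulator in terms of the field discriminant then say little
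about $j_\ell$.

Louboutin \cite{Lou17,Lou20,Lou21} studied the possible prime divisors
of $j_\ell$ one at a time. He excluded the primes up to $19$, greatly
extended the numerical verification, and deduced from the $abc$
conjecture that $j_\ell=1$ for all large $\ell$. Building on his work,
Choi--Kim \cite{ChoiKim} proved a weak form of the conjecture: each fixed
prime divides only finitely many $j_\ell$. To our knowledge, even the
boundedness of $j_\ell$ had not been proved unconditionally. Our first
theorem gives the conjecture in full.

\begin{theorem}\label{thm:introA}
For every integer $\ell\ge3$,
\[
 \mathcal O_\ell^\times=\langle-1\rangle\times\langle\eps\rangle
 \times\langle\eps-1\rangle.
\]
\end{theorem}

The proof takes place in the normal closure of $K_\ell$.
Section~\ref{sec:degrees} attaches to each unit of $K_\ell$ a rational
degree vector $(x_1,x_2,x_3)$, so that its conjugates have absolute
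values close to $\ell^{x_1},\ell^{x_2},\ell^{x_3}$. Suppose that two
nontorsion units have equal degrees at two different embeddings. The
quotient $u$ of the corresponding conjugates is then very close to
$\pm1$. It is not equal to $\pm1$, because distinct conjugate fields
intersect in $\Q$. Section~\ref{sec:closure} turns this into an explicit
inequality of Liouville type for the norm of $u\mp1$. In
Section~\ref{sec:primes} we show that a prime divisor of $j_\ell$ makes
the lattice of degree vectors too dense for this inequality to hold.

Theorem~\ref{thm:introA} also solves the unit equation $x+y=1$ in all of
these fields.

\begin{theorem}\label{thm:introB}
Let $K$ be a non-Galois totally real cubic field containing an
exceptional unit $\lambda$. Then $\lambda,1-\lambda$ is a fundamental
pair of units, and $K\simeq K_\ell$ for exactly one $\ell\ge3$. The
exceptional units of $K$ are precisely
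\begin{equation}\label{eq:six}
 \lambda,\quad 1-\lambda,\quad \frac1\lambda,\quad\frac1{1-\lambda},
 \quad\frac{\lambda-1}\lambda,\quad\frac\lambda{\lambda-1}.
\end{equation}
The number of isomorphism classes of such fields with regulator at most
$T$ is $e^{\sqrt T}+O(1)$.
\end{theorem}

This is proved in Section~\ref{sec:exceptional}. The corresponding index
question for cyclic cubic fields is not settled here; see
Problem~\ref{prob:cyclic}.

None of the earlier results on $j_\ell$ is used. Besides Minkowski's
convex body theorem, we quote Cusick's regulator bound and the list of
totally real cubic fields of discriminant below $697$. The numerical
steps are evaluations of elementary functions at stated points.

From now on $\ell\ge3$ is fixed, and $E=\mathcal O_\ell^\times$. We write
$\Reg K$ for the regulator of a field $K$. All logarithms are natural.

\section{Degree vectors and regulators}\label{sec:degrees}

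\subsection{Roots and logarithmic embeddings}

The polynomial $f_\ell$ is irreducible, since $f_\ell(\pm1)\ne0$. Its
discriminant is
\begin{equation}\label{eq:disc}
 \disc f_\ell=m^2-32,\qquad m=\ell^2+3\ell-1.
\end{equation}
As $m\ge17$, this lies strictly between $(m-1)^2$ and $m^2$, so the
Galois group is $S_3$. The polynomial takes the value $-1$ at
$-\ell,0,1$ and is positive at $1-\ell,-1,2$. Its roots can therefore be
written
\[
 \theta_1=1+P,\qquad\theta_2=-Q,\qquad\theta_3=1-t,\qquad
 0<P,Q<1,\quad \ell<t<\ell+1.
\]
Let $\sigma_r:K_\ell\to\R$ send $\eps$ to $\theta_r$, and put
\[
 L=\log t,\qquad\alpha=\log(1+P),\qquad\beta=\log(1+Q),\qquad
 \gamma=\log\frac t{t-1}.
\]
The equations $f_\ell(1)=f_\ell(0)=-1$ read
\begin{equation}\label{eq:PQ}
 P(1+Q)t=1,\qquad Q(1+P)(t-1)=1.
\end{equation}

\begin{lemma}\label{lem:small}
One has $\alpha<1/t<\gamma<1/(t-1)$ and $\beta<\gamma$. If $t\ge8$, then
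\[
 \Bigl|\alpha-\frac1t\Bigr|\le\frac{1.5}{t^2},\qquad
 \Bigl|\beta-\frac1t\Bigr|\le\frac{0.6}{t^2},\qquad
 \Bigl|\gamma-\frac1t\Bigr|\le\frac{0.6}{t^2}.
\]
\end{lemma}

\begin{proof}
Put $h=1/t$. By \eqref{eq:PQ}, $P<h$ and $Q<1/(t-1)$, which gives the
first assertions. Substituting these bounds back into \eqref{eq:PQ}
gives $P>h-h^2$ and $Q>h$. Hence $\alpha>h-\frac32h^2$ and
$\beta>h-\frac12h^2$. Finally, for $h\le1/8$,
\[
 \gamma=-\log(1-h)<h+\frac{h^2}{2(1-h)}\le h+0.6h^2.\qedhere
\]
\end{proof}

By \eqref{eq:PQ}, the logarithmic embeddings of our two units are
\begin{equation}\label{eq:logs}
\begin{aligned}
 (\log|\theta_r-1|)_r&=(-L-\beta,\ \beta,\ L),\\
 (\log|\theta_r|)_r&=(\alpha,\ -L-\alpha+\gamma,\ L-\gamma).
\end{aligned}
\end{equation}
Their regulator is
\begin{equation}\label{eq:Rl}
 R_\ell=(L+\beta)(L+\alpha-\gamma)-\alpha\beta
 =\log\frac1P\,\log\frac1Q-\log(1+P)\log(1+Q).
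\end{equation}
It is positive, because $P<1/3$ and $Q<1/2$. Thus $j_\ell$ is finite and
$R_\ell=j_\ell\Reg K_\ell$.

Set
\[
 H=\{x\in\Q^3:x_1+x_2+x_3=0\},\qquad A=H\cap\Z^3.
\]
There is a unique homomorphism $\nu=(\nu_1,\nu_2,\nu_3):E\to H$ with
\[
 \nu(\eps-1)=(-1,0,1),\qquad\nu(\eps)=(0,-1,1).
\]
We call $\nu(\eta)$ the \emph{degree vector} of $\eta$. The kernel of
$\nu$ is $\{\pm1\}$, and
\begin{equation}\label{eq:index}
 [\nu(E):A]=j_\ell.
\end{equation}
If $x=\nu(\eta)$, then
$\log|\sigma_r\eta|=-x_1\log|\theta_r-1|-x_2\log|\theta_r|$. Hence
\eqref{eq:logs} gives the exact formulas
\begin{equation}\label{eq:exact}
\begin{aligned}
 \log|\sigma_2\eta|&=Lx_2-\beta x_1+(\alpha-\gamma)x_2,\\
 \log|\sigma_3\eta|&=Lx_3+\gamma x_2.
\end{aligned}
\end{equation}

\subsection{A lower bound for the parameter}

A large index forces $t$ to be large. The next estimate removes the need
for a separate computation at small $\ell$.

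\begin{proposition}\label{prop:threshold}
One has $L^2>1.66j_\ell-0.55$. In particular, $j_\ell\ge p$ implies
$t>t_p$, where
\[
\begin{array}{c|ccccccccc}
 p&3&5&7&11&13&17&19&23&37\\ \hline
 t_p&8&16&27&67&98&192&261&460&2400.
\end{array}
\]
\end{proposition}

\begin{proof}
Cusick \cite{Cusick} proved that a totally real cubic field of
discriminant $d$ has regulator at least $\frac1{16}\log^2(d/4)$. For
$d\ge697$ this exceeds $1.66$. The totally real cubic discriminants below
$697$ are
\[
 49,\ 81,\ 148,\ 169,\ 229,\ 257,\ 316,\ 321,\ 361,\ 404,\ 469,\ 473,\
 564,\ 568,\ 621,
\]
and each belongs to a single field \cite[Appendix B.4]{Cohen}. The
integer $m$ in \eqref{eq:disc} is odd, so every prime dividing
$\disc f_\ell$ is congruent to $\pm1$ modulo $8$. The only nonsquare in
the list with this property is $257=\disc f_3$, the discriminant of
$K_3$. For $\ell=3$ we have $P=0.1986\ldots$ and $Q=0.2864\ldots$, whence
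$1.97<R_3<1.98$. Cusick's bound gives $\Reg K_3>1.08$, so $j_3=1$ and
$\Reg K_3>1.97$.

Thus $\Reg K_\ell>1.66$ for every $\ell\ge3$. By \eqref{eq:Rl},
Lemma~\ref{lem:small}, and $t>3$,
\[
 1.66j_\ell<R_\ell<L(L+\gamma)<L^2+\frac{\log t}{t-1}<L^2+0.55.
\]
Each $t_p$ in the table is smaller than $\exp\sqrt{1.66p-0.55}$.
\end{proof}

\section{Units of the normal closure and a norm inequality}
\label{sec:closure}

\subsection{Degrees of conjugate units}

Let $M=\Q(\theta_1,\theta_2,\theta_3)\subset\R$, and identify its Galois
group with $S_3$ by $g\theta_r=\theta_{g(r)}$. Put
\[
 U=\sigma_1(E)\,\sigma_2(E)\,\sigma_3(E).
\]
This is a Galois stable group of units of $M$. Since
$\sigma_1\eta\cdot\sigma_2\eta\cdot\sigma_3\eta=\pm1$, every $u\in U$ can
be written
\begin{equation}\label{eq:normalform}
 u=\frac{\sigma_2\eta}{\sigma_3\eta'},\qquad\eta,\eta'\in E.
\end{equation}

\begin{lemma}\label{lem:degree}
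There is a homomorphism $\deg:U\to\Q$ with
$\deg(\sigma_r\eta)=\nu_r(\eta)$ for all $r$ and all $\eta\in E$.
\end{lemma}

\begin{proof}
Suppose $\sigma_1\eta_1\cdot\sigma_2\eta_2\cdot\sigma_3\eta_3=1$. Then
$\sigma_2(\eta_2/\eta_1)=\pm\sigma_3(\eta_1/\eta_3)$. Since $K_\ell$ is
not Galois, $\sigma_2K_\ell\cap\sigma_3K_\ell=\Q$. Therefore
$\eta_2=\pm\eta_1$ and $\eta_3=\pm\eta_1$, and
$\sum_r\nu_r(\eta_r)=\sum_r\nu_r(\eta_1)=0$.
\end{proof}

For $u\in U$ and $g\in S_3$, write $d_g=\deg(gu)$. The product of the
$gu$ over the even permutations is $\pm1$, and so is the product over the
odd permutations. The six degrees therefore form an \emph{even triple}
and an \emph{odd triple}, each with sum zero. Define
\[
 Y=\max_{g\text{ even}}|d_g|,\qquad Z=\max_{g\text{ odd}}|d_g|,\qquad
 D=Y+Z=\frac12\sum_g|d_g|.
\]
Conjugating $u$ either preserves or interchanges $Y$ and $Z$, so it
preserves $D$. If $D>0$, then $u\ne\pm1$.

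For $u=\pm\sigma_r\eta/\sigma_s\eta'$ with $r\ne s$, put $x=\nu(\eta)$
and $x'=\nu(\eta')$. The two triples are then
\begin{equation}\label{eq:triples}
\begin{aligned}
 S^+&=(x_1-x_2',\ x_2-x_3',\ x_3-x_1'),\\
 S^-&=(x_2-x_1',\ x_3-x_2',\ x_1-x_3'),
\end{aligned}
\end{equation}
and the even one is the triple in which the expression $x_r-x'_s$
appears.

\begin{lemma}\label{lem:approx}
Suppose $t\ge8$, and let $u\in U$. Then
\begin{equation}\label{eq:general}
 \bigl|\log|u|-L\deg u\bigr|\le\frac{5D}{3t}.
\end{equation}
If $\deg u=0$, then
\begin{equation}\label{eq:zero}
 \bigl|\log|u|\bigr|\le\frac1t\Bigl(\frac{Y+4Z}3+\frac{2.2D}t\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
Write $u$ as in \eqref{eq:normalform}, so that $S^+$ is the even triple,
and put $s_{ab}=x_a-x_b'$. If $\{a,b,c\}=\{1,2,3\}$, then
$x_a-x_b=s_{ac}-s_{bc}$, and the two terms on the right lie in different
triples. Thus $|x_a-x_b|\le D$. Since $3x_a=(x_a-x_b)+(x_a-x_c)$, we
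obtain $|x_a|\le2D/3$. In the same way, $|x_a'|\le2D/3$.

By \eqref{eq:exact} and Lemma~\ref{lem:small},
\[
 \log|u|-L\deg u=-\beta x_1+(\alpha-\gamma)x_2-\gamma x_2'
 =-\frac{x_1+x_2'}t+\vartheta,
\]
where
\[
 |\vartheta|\le\frac{0.6+2.1+0.6}{t^2}\cdot\frac{2D}3=\frac{2.2D}{t^2}.
\]
As $|x_1+x_2'|\le4D/3$ and $2.2/t<1/3$, this proves \eqref{eq:general}.

If $\deg u=0$, then $x_3'=x_2$, and
\begin{equation}\label{eq:coordinates}
 s_{12}=x_1-x_2',\qquad s_{13}=x_1-x_2,\qquad s_{32}=-x_1-x_2-x_2'.
\end{equation}
Hence $3(x_1+x_2')=2s_{13}-2s_{32}-s_{12}$, which has absolute value at
most $4Z+Y$. This gives \eqref{eq:zero}.
\end{proof}

\subsection{The norm inequality}

For $u\in U$, put
\[
 C(u)=\prod_{g\in S_3}2\cosh\frac{Ld_g}2
 =t^D\prod_{g\in S_3}\bigl(1+t^{-|d_g|}\bigr).
\]
In a triple with sum zero, the largest absolute value is the sum of the
other two. Repeated use of $\cosh a\cosh b\le\cosh(a+b)$ for $a,b\ge0$
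therefore gives
\begin{equation}\label{eq:Cbound}
 C(u)\le64\cosh^2\frac{LY}2\cosh^2\frac{LZ}2
 \le16\bigl(t^D+2+t^{-D}\bigr).
\end{equation}

\begin{proposition}\label{prop:norm}
Suppose $t\ge8$. Let $u\in U$, and let $\Sigma\subset S_3$ be a set such
that $gu>0$ for every $g\in\Sigma$. Then
\[
 |\Norm_{M/\Q}(u-1)|\le e^{5D/t}\,C(u)\prod_{g\in\Sigma}
 \frac{|\log gu|}2.
\]
\end{proposition}

\begin{proof}
Let $v\ne0$ be real and put $w=\log|v|$. Then
$|v-1|\le|v|^{1/2}\,2\cosh(w/2)$. If $v>0$, we have the better estimate
\[
 |v-1|=v^{1/2}\,2|\sinh(w/2)|\le v^{1/2}\,2\cosh(w/2)\cdot\frac{|w|}2.
\]
Apply these to the six numbers $v=gu$, whose absolute values have product
one. By \eqref{eq:general}, applied to $gu$, each factor $\cosh(w/2)$ is
at most $e^{5D/(6t)}\cosh(Ld_g/2)$.
\end{proof}

\begin{corollary}\label{cor:criterion}
Suppose $t\ge8$. If $u\in U$ satisfies $\deg u=0$ and $0<D\le1$, then
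\begin{equation}\label{eq:B}
 1\le B(t):=\frac12\Bigl(\frac{Y+4Z}3+\frac{2.2D}t\Bigr)
 e^{5D/t}\,t^{D-1}\prod_{g\in S_3}\bigl(1+t^{-|d_g|}\bigr),
\end{equation}
and
\begin{equation}\label{eq:Bstar}
 1\le B^*(D,t):=\frac{32D}3\,e^{7/t}\,\frac{t^D+2+t^{-D}}t.
\end{equation}
For fixed degrees $d_g$, both expressions decrease with $t$. The second
increases with $D$.
\end{corollary}

\begin{proof}
Changing the sign of $u$ does not change its degrees, so we may assume
$u>0$. Since $D>0$, the norm of $u-1$ is a nonzero integer.
Proposition~\ref{prop:norm} with $\Sigma=\{1\}$, together with
\eqref{eq:zero}, gives \eqref{eq:B}. Now use \eqref{eq:Cbound}, the bound
$Y+4Z\le4D$, and $(1+1.65/t)e^{5D/t}\le e^{7/t}$ to obtain
\eqref{eq:Bstar}. The monotonicity is read off from the formulas, since
$D\le1$.
\end{proof}

\section{Prime divisors of the unit index}\label{sec:primes}

Suppose throughout this section that a prime $p$ divides $j_\ell$. By
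\eqref{eq:index} there is a lattice $\Lambda$ with
\[
 A\subset\Lambda\subset\nu(E),\qquad[\Lambda:A]=p.
\]
The image of $p\Lambda$ in $A/pA$ is a line. Let it be spanned by
\[
 n=(n_1,n_2,n_3)\in\F_p^3,\qquad n_1+n_2+n_3=0.
\]
Thus, whenever $v\in A$ reduces to a multiple of $n$, the vector $v/p$ is
the degree vector of a unit. We derive a contradiction for every $p$ and
every $n$.

\subsection{Large primes}

\begin{proposition}\label{prop:large}
One has $p\le31$.
\end{proposition}

\begin{proof}
Consider the lattices of rank three
\[
 \Gamma=\{(x,x')\in\Lambda^2:x_2=x_3'\},\qquad\Gamma_0=\Gamma\cap A^2.
\]
The form $x_2-x_3'$ maps $A^2$ onto $\Z$ and maps $\Lambda^2$ into
$p^{-1}\Z$. Since $[\Lambda^2:A^2]=p^2$, it follows that
$[\Gamma:\Gamma_0]\ge p$.

Use the coordinates $(y,z_1,z_2)=(s_{12},s_{13},s_{32})$ of
\eqref{eq:coordinates}. The lattice $\Gamma_0$ is parametrized by
$(x_1,x_2,x_2')\in\Z^3$, and the linear map \eqref{eq:coordinates} has
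determinant $3$. Hence $\Gamma$ has covolume at most $3/p$. By
\eqref{eq:triples}, a point of $\Gamma$ gives a unit
$u=\sigma_2\eta/\sigma_3\eta'$ with $\deg u=0$ and
\[
 D=|y|+\max\{|z_1|,|z_2|,|z_1+z_2|\}.
\]
This expression is a norm on $\R^3$. The hexagon
$\max\{|z_1|,|z_2|,|z_1+z_2|\}\le\rho$ has area $3\rho^2$, so the ball
$D\le d$ has volume $2d^3$. Minkowski's theorem gives a point of $\Gamma$
with
\[
 0<D\le(12/p)^{1/3}.
\]

If $p\ge37$, then $D<0.69$, and $t>2400$ by
Proposition~\ref{prop:threshold}. But $B^*(0.69,2400)<0.67$, which
contradicts \eqref{eq:Bstar}.
\end{proof}

\subsection{Degenerate lines}

\begin{lemma}\label{lem:zerocoordinate}
No coordinate of $n$ is zero. In particular, $p\ne2$.
\end{lemma}

\begin{proof}
Otherwise $\eta^p=\pm\lambda$ for some $\eta\in E$, where $\lambda$ is
one of the exceptional units
\[
 \eps,\qquad1-\eps,\qquad\eps/(\eps-1),
\]
whose degree vectors are $(0,-1,1)$, $(-1,0,1)$, and $(1,-1,0)$. We may
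take the plus sign. For odd $p$ the sign is absorbed into $\eta$. For
$p=2$, the first two units have conjugates of both signs, while the third
is totally positive.

The algebraic integer
\[
 \Phi=\frac{1-\lambda}{1-\eta}=1+\eta+\cdots+\eta^{p-1}
\]
divides a unit, and so is a unit. At a real embedding we have $\Phi>p$ if
$\lambda>1$. We have $\Phi>1$ if $0<\lambda<1$ or $\lambda<-1$, and
$\Phi>1/2$ if $-1<\lambda<0$. For negative $\lambda$ these bounds follow
from $\Phi=(1+|\lambda|)/(1+|\eta|)$. Each of the three units $\lambda$
has a conjugate greater than $1$ and at most one conjugate in $(-1,0)$.
Hence $\Norm_{K_\ell/\Q}\Phi>p/2\ge1$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:equalcoordinates}
No two coordinates of $n$ are equal. In particular, $p\ge7$.
\end{lemma}

\begin{proof}
Suppose $n_r=n_s$ with $r\ne s$. There is then a unit $\eta$ whose degree
vector has entries $1/p$ in positions $r,s$ and $-2/p$ in the remaining
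position. Put $u=\pm\sigma_r\eta/\sigma_s\eta$, with the sign chosen so
that $u>0$. The transposition $\tau=(r\,s)$ sends $u$ to $1/u$. Both
triples consist of $0$ and $\pm3/p$. Proposition~\ref{prop:norm} with
$\Sigma=\{1,\tau\}$, together with \eqref{eq:zero}, gives
\begin{equation}\label{eq:equalbound}
 |\Norm_{M/\Q}(u-1)|\le
 \Bigl(\frac{5+13.2/t}p\Bigr)^2e^{30/(pt)}
 \Bigl(\frac{t^{3/p}+2+t^{-3/p}}t\Bigr)^2.
\end{equation}
For $p\ge3$ the right side decreases with both $p$ and $t$. If $p\ge5$,
then $t>16$, and it is less than $0.44$. This is impossible, since
$u\ne1$.

If $p=3$, all three coordinates of $n$ are equal, so we may take
$(r,s)=(2,3)$. Then $\eta^3=\pm(\eps-1)^2/\eps$. Since $\theta_2$ and
$\theta_3$ are both negative, $u=\sigma_2\eta/\sigma_3\eta$. Consequently
\[
 |\Norm_{M/\Q}(u-1)|=\prod_{a\ne b}|\sigma_a\eta-\sigma_b\eta|
 =\disc\Z[\eta]\ge257.
\]
On the other hand, $t>8$, so the right side of \eqref{eq:equalbound} is
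less than $28$.

Finally, three nonzero elements of $\F_3$ or $\F_5$ with sum zero cannot
be distinct.
\end{proof}

\subsection{The remaining primes}

We may now normalize
\[
 n=(1,k,-1-k),\qquad k\in\F_p\setminus\{0,-1,1,-2,-1/2\}.
\]
Permutations of the coordinates act on $k$ through the group generated by
$k\mapsto1/k$ and $k\mapsto-1-k$. A simultaneous permutation of the
coordinates of $x$ and $x'$ only reorders, and possibly interchanges, the
triples \eqref{eq:triples}. The estimates of Section~\ref{sec:closure}
hold for every pair $r\ne s$ and depend only on these triples. It is
therefore enough to exhibit $x,x'$ for one value of $k$ in each orbit.

\begin{lemma}\label{lem:seven}
One has $p\ne7$.
\end{lemma}

\begin{proof}
The only orbit is $\{2,4\}$. For $k=2$, take $7x=(1,2,-3)$ and
$7x'=(2,-3,1)$. Then $7S^+=(4,1,-5)$ and $S^-=0$, so we obtain $u\in U$
with $Y=0$ and $Z=5/7$. After a change of sign, at least two of the three
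even conjugates of $u$ are positive. Since $t>27$, the estimate
\eqref{eq:zero} bounds the absolute values of their logarithms by
$1.02/t$. Proposition~\ref{prop:norm} and \eqref{eq:Cbound} give
\[
 1\le|\Norm_{M/\Q}(u-1)|\le
 16e^{25/(7t)}\bigl(t^{5/7}+2+t^{-5/7}\bigr)\Bigl(\frac{0.51}t\Bigr)^2
 <0.09,
\]
a contradiction.
\end{proof}

\begin{proposition}\label{prop:middle}
The prime $p$ is not one of $11,13,17,19,23,29,31$.
\end{proposition}

\begin{proof}
The two tables below list all orbits of $k$. In each row, $px$ and $px'$
lie in $A$ and reduce to multiples of $(1,k,-1-k)$, where $k$ is the
first member of the orbit. One of the triples $S^\pm$ has a zero entry
$x_r-x_s'$. The unit $u=\sigma_r\eta/\sigma_s\eta'$ then has degree zero,
and this triple is its even triple. In every row $0<D<1$.

For $p\le19$, the last column is an upper bound for the expression
\eqref{eq:B} at the value $t_p$ of Proposition~\ref{prop:threshold}.
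\begin{center}\footnotesize
\begin{tabular}{rlccccc}
\toprule
$p$&orbit of $k$&$px$&$px'$&$pS^+$&$pS^-$&$B(t_p)<$\\
\midrule
11&$2,3,4,6,7,8$&$(1,2,-3)$&$(-4,3,1)$&$(-2,1,1)$&$(6,-6,0)$&0.76\\
13&$2,4,5,7,8,10$&$(1,2,-3)$&$(4,-5,1)$&$(6,1,-7)$&$(-2,2,0)$&0.92\\
13&$3,9$&$(1,3,-4)$&$(3,-4,1)$&$(5,2,-7)$&$(0,0,0)$&0.69\\
17&$2,5,7,9,11,14$&$(1,2,-3)$&$(-6,5,1)$&$(-4,1,3)$&$(8,-8,0)$&0.39\\
17&$3,4,6,10,12,13$&$(1,3,-4)$&$(4,-5,1)$&$(6,2,-8)$&$(-1,1,0)$&0.33\\
19&$2,6,8,10,12,16$&$(1,2,-3)$&$(6,-7,1)$&$(8,1,-9)$&$(-4,4,0)$&0.44\\
19&$3,4,5,13,14,15$&$(1,3,-4)$&$(-5,4,1)$&$(-3,2,1)$&$(8,-8,0)$&0.17\\
19&$7,11$&$(2,-5,3)$&$(3,2,-5)$&$(0,0,0)$&$(-8,1,7)$&0.20\\
\bottomrule
\end{tabular}
\end{center}
The tightest row is the second. There $Y=2/13$ and $Z=7/13$, and the
factors of \eqref{eq:B} satisfy
\[
 B(98)<\tfrac12\cdot0.785\cdot1.036\cdot0.244\cdot9.24<0.92.
\]
Since $t>t_p$ and $B$ is decreasing, every row contradicts \eqref{eq:B}.

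For the other three primes only the value of $D$ is needed.
\begin{center}\footnotesize
\begin{tabular}{rlccccc}
\toprule
$p$&orbit of $k$&$px$&$px'$&$pS^+$&$pS^-$&$pD$\\
\midrule
23&$2,7,10,12,15,20$&$(1,2,-3)$&$(2,4,-6)$&$(-3,8,-5)$&$(0,-7,7)$&15\\
23&$3,5,8,14,17,19$&$(1,3,-4)$&$(-6,5,1)$&$(-4,2,2)$&$(9,-9,0)$&13\\
23&$4,6,9,13,16,18$&$(1,4,-5)$&$(4,-7,3)$&$(8,1,-9)$&$(0,2,-2)$&11\\
29&$2,9,13,15,19,26$&$(1,2,-3)$&$(2,4,-6)$&$(-3,8,-5)$&$(0,-7,7)$&15\\
29&$3,7,10,18,21,25$&$(1,3,-4)$&$(7,-8,1)$&$(9,2,-11)$&$(-4,4,0)$&15\\
29&$4,5,6,22,23,24$&$(1,4,-5)$&$(-6,5,1)$&$(-4,3,1)$&$(10,-10,0)$&14\\
29&$8,11,12,16,17,20$&$(3,-5,2)$&$(4,3,-7)$&$(0,2,-2)$&$(-9,-1,10)$&12\\
31&$2,10,14,16,20,28$&$(1,2,-3)$&$(2,4,-6)$&$(-3,8,-5)$&$(0,-7,7)$&15\\
31&$3,7,9,21,23,27$&$(1,3,-4)$&$(-8,7,1)$&$(-6,2,4)$&$(11,-11,0)$&17\\
31&$4,6,8,22,24,26$&$(1,4,-5)$&$(6,-7,1)$&$(8,3,-11)$&$(-2,2,0)$&13\\
31&$5,25$&$(1,5,-6)$&$(5,-6,1)$&$(7,4,-11)$&$(0,0,0)$&11\\
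31&$11,12,13,17,18,19$&$(3,2,-5)$&$(5,-7,2)$&$(10,0,-10)$&$(-3,2,1)$&13\\
\bottomrule
\end{tabular}
\end{center}
In every row $D\le15/23$ and $t>460$. Since $B^*(15/23,460)<0.88$, this
contradicts \eqref{eq:Bstar}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:introA}]
By Proposition~\ref{prop:large} and Lemmas~\ref{lem:zerocoordinate},
\ref{lem:equalcoordinates}, and~\ref{lem:seven}, a prime divisor of
$j_\ell$ lies between $11$ and $31$. Proposition~\ref{prop:middle}
excludes these primes. Hence $j_\ell=1$.
\end{proof}

\section{Exceptional units in cubic fields}\label{sec:exceptional}

\subsection{The non-Galois fields}

\begin{corollary}\label{cor:distinct}
The regulator of $K_\ell$ is strictly increasing for $\ell\ge3$, and
$\exp\sqrt{\Reg K_\ell}=\ell+O(1)$. In particular, the fields $K_\ell$
are pairwise nonisomorphic.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:introA}, $\Reg K_\ell=R_\ell$. The numbers
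$P,Q\in(0,1)$ satisfy
\[
 P(1+P)(1+P+\ell)=1,\qquad Q(1+Q)(\ell-Q)=1.
\]
For $\ell\ge3$ the left sides increase with $\ell$, and with $P$ and $Q$
respectively. Thus $P$ and $Q$ decrease strictly with $\ell$, and the
second expression in \eqref{eq:Rl} increases strictly. The first
expression is $L^2+O(L/t)$, so $\sqrt{R_\ell}=\log t+O(1/t)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:introB}]
We first recall the classical reduction to $f_\ell$; compare
\cite{Nagell,Ennola91}. The six numbers \eqref{eq:six} are exceptional
units, and they are distinct because $\lambda$ has degree three.
Replacing $\lambda$ by any of them preserves both this set and the group
$\langle-1,\lambda,1-\lambda\rangle$.

If $\Norm\lambda=\Norm(1-\lambda)=-1$, the minimal polynomial of
$\lambda$ has the form
\begin{equation}\label{eq:cyclic}
 X^3+bX^2-(b+3)X+1,\qquad b\in\Z.
\end{equation}
Its discriminant is $(b^2+3b+9)^2$, so $K$ would be Galois. In each of
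the other three cases, replacing $\lambda$ by $1-\lambda$ or $1/\lambda$
if necessary gives $\Norm\lambda=1$ and $\Norm(1-\lambda)=-1$. The
minimal polynomial is then $X(X-1)(X+\ell)-1$ for some $\ell\in\Z$. The
substitution $\lambda\mapsto\lambda/(\lambda-1)$ preserves these norms
and changes the trace from $1-\ell$ to $\ell+4$. It therefore replaces
$\ell$ by $-3-\ell$, and we may assume $\ell\ge-1$. For $\ell=-1,0,1,2$
the discriminant \eqref{eq:disc} equals $-23,-31,-23,49$. As $K$ is
totally real and not Galois, $\ell\ge3$.

Theorem~\ref{thm:introA} now shows that $\lambda,1-\lambda$ is a
fundamental pair, and Corollary~\ref{cor:distinct} shows that $K$
determines $\ell$. Every exceptional unit of $K$ is thus carried by one
of the six substitutions to a root of the same polynomial $f_\ell$. A
non-Galois cubic field contains only one such root, so \eqref{eq:six} is
the complete list. The counting statement follows from
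Corollary~\ref{cor:distinct}.
\end{proof}

\subsection{A remaining problem}

The proof uses the fact that $U$ has rank four, so that its units of
degree zero have rank three. For a cyclic cubic field the corresponding
group has rank two, and the argument of Proposition~\ref{prop:large} is
not available.

\begin{problem}\label{prob:cyclic}
Let $\lambda$ be a root of \eqref{eq:cyclic}. Prove unconditionally that
the index of $\langle-1,\lambda,1-\lambda\rangle$ in the unit group of
$\Q(\lambda)$ is bounded independently of $b$.
\end{problem}

\end{document}
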